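\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{open}[thm]{Open Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\supp}{\textnormal{supp}}
\newcommand{\lead}{\textnormal{lead}}
\newcommand{\claim}[2]{\par\medskip\noindent\underline{Claim $#1$}: #2\par\medskip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Small weight codewords arising from the lines of a grid:\\ a Polishchuk--Spielman theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

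\begin{document}
\maketitle

\begin{abstract}
A tuple of $t$ linear codes is product-expanding if every small weight codeword of the dual tensor code is a sum of codewords on a few lines. By a theorem of Polishchuk and Spielman, two Reed--Solomon codes have this property when their rates add up to less than one. We prove that, for every $t$, any $t$ Reed--Solomon codes of rate below $1/t!$ are product-expanding, over every field and for all evaluation sets. The proof covers algebraic geometry codes as well. For three Reed--Solomon codes we determine the exact threshold on the rate: it is $\frac13-\frac1{6p}$ in characteristic $p\equiv2\pmod 3$, and $\frac13$ in all other characteristics.
\end{abstract}

\section{Introduction}

Let $t\geq2$ be an integer and $\FF$ a field of characteristic $p\geq0$. Take non-empty finite sets $A_1,\dots,A_t$ and put
\[
    n_i:=|A_i|,\qquad \Omega:=A_1\times\dots\times A_t,\qquad N:=|\Omega|.
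\]
An \emph{$i$-line} is a subset of $\Omega$ obtained by fixing all coordinates but the $i$th. Given non-zero linear codes $C_i\subseteq\FF^{A_i}$, a \emph{line word} is a function $\Omega\to\FF$ that vanishes outside some $i$-line and restricts to a codeword of $C_i$ on it. The line words span the \emph{dual tensor code}
\[
    C_1\boxplus\dots\boxplus C_t=(C_1^\perp\otimes\dots\otimes C_t^\perp)^\perp .
\]
We write $\supp(c)$ for the support of a word $c$ and $\wt(c)$ for its weight.

\begin{df}[\cite{KP}]
    The tuple $(C_1,\dots,C_t)$ is \emph{$\rho$-product-expanding} if every $c\in C_1\boxplus\dots\boxplus C_t$ is a sum of line words on lines $\ell_1,\dots,\ell_s$ with $\rho\,(|\ell_1|+\dots+|\ell_s|)\leq\wt(c)$.
\end{df}

One wants $\rho$ to be independent of the lengths. For $t=2$ this is the local property behind good locally testable codes and good quantum LDPC codes \cite{DELLM,PK}, and larger $t$ is used for quantum locally testable codes \cite{DLV}. Algebraic codes are of special interest here because their codewords can be multiplied.

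Let $X$ be a smooth, projective, geometrically irreducible curve over $\FF$, let $A$ be a finite set of rational points, and let $G$ be a divisor whose support avoids $A$. The \emph{algebraic geometry code} $C(A,G)$ consists of the evaluations on $A$ of the Riemann--Roch space $\ml(G)$. If $X$ is the projective line, $A\subseteq\FF$ and $G=(k-1)\infty$, this is the \emph{Reed--Solomon code} of dimension $k$ and rate $k/|A|$. In the present language, the bivariate testing theorem from 1994 says the following.

\begin{thm}[{\cite{PS}; see also \cite[Section 2]{BLN}}]\label{Thm_PS}
    For every $\eta>0$ there is a $\rho>0$ such that two Reed--Solomon codes whose rates add up to at most $1-\eta$ are $\rho$-product-expanding.
\end{thm}

Product expansion of all pairs does not imply that of a triple.

\begin{thm}[\cite{Kalachev}]
    For every $\rho>0$ there is a Reed--Solomon code $C$ of rate $\frac13$ such that $(C,C,C)$ is not $\rho$-product-expanding.
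\end{thm}

For general $t$, the known positive results on Reed--Solomon codes depend on a choice of evaluation sets. Following the work of Kalachev and Panteleev on random codes over large fields \cite{KP}, Li, Li and Liu \cite{LLL} showed that suitable sets exist. Gay and Jeronimo \cite{GJ} and Chen, Huang, Liu and Tang \cite{CHLT} reach all rates on norm-one groups of different orders, and Bafna and Vyas \cite{BV} put forward multiplicative subgroups of coprime orders. For $t=3$, Ding and Hsieh \cite{DH} recently obtained product expansion of algebraic geometry codes over a fixed field.

This leaves the problem of extending Theorem \ref{Thm_PS} itself, with no condition on the evaluation sets. Let $R^*(t,p)$ be the supremum of all $R\geq0$ for which there is a $\rho>0$ such that any $t$ Reed--Solomon codes of rate at most $R$ in characteristic $p$ are $\rho$-product-expanding. Is $R^*(t,p)$ positive for every $t$? As far as we know, this was open for all $t\geq4$, and the value of $R^*(3,p)$ was unknown. Our main result answers the question (see Section \ref{Sect_Main}).

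\begin{thm}\label{Thm_Main}
    Let $t\geq2$ and $0<\eta<1$. For $i=1,\dots,t$, let $C_i=C(A_i,G_i)$ be a non-zero algebraic geometry code on a curve of genus $g_i$, with
    \begin{equation}\label{Eq_Rate}
        \deg G_i+g_i\leq(1-\eta)\frac{n_i}{t!}.
    \end{equation}
    Then $(C_1,\dots,C_t)$ is $\rho$-product-expanding, where
    \[
        \rho=\frac1t\left(1+\frac{2^t}{\delta(t,\eta)}\right)^{-t}\qquad\textnormal{and}\qquad\delta(t,\eta):=\left(\frac{\eta}{4\cdot t!}\right)^{t+1}.
    \]
    In particular, $R^*(t,p)\geq1/t!$ for all $t$ and $p$.
\end{thm}

The codes may coincide, and their lengths may also be unrelated. If $q>(2\cdot t!+1)^2$ is a square prime power, the curves of \cite{GS} carry asymptotically good codes over the fixed field $\FF_q$ that satisfy \eqref{Eq_Rate}. A bound on the rate that is valid over all fields has to decay at least exponentially in $t$, since $R^*(t,2)\leq2^{1-t}$ by Proposition \ref{Prop_Upper}.

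In Section \ref{Sect_Three} we find the exact threshold for three codes. Unlike the threshold for two codes, it depends on the characteristic.

\begin{thm}\label{Thm_Three}
    We have
    \[
        R^*(3,p)=\begin{cases}\frac13-\frac1{6p}&\textnormal{if }p\equiv2\pmod3,\\[2pt]\frac13&\textnormal{otherwise.}\end{cases}
    \]
    Moreover, for every $0<\eta<1$ there is a $\rho>0$, depending only on $\eta$, such that three Reed--Solomon codes of rates $R_1,R_2,R_3$ are $\rho$-product-expanding whenever
    \begin{itemize}
        \item $R_1,R_2,R_3\leq R^*(3,p)-\eta$, or
        \item $R_1+R_2+R_3\leq1-\eta$, and $p=0$ or $p\geq6/\eta$.
    \end{itemize}
\end{thm}

We do not determine $R^*(t,p)$ for $t\geq4$; see Section \ref{Sect_Open}.

\bigskip
In outline, the proof resembles that of Bartoli and Denaux \cite{BD}, who lifted a planar theorem of Sz\H{o}nyi and Weiner \cite{SW} to show that small weight codewords of the point-hyperplane code of $\textnormal{PG}(n,q)$, $q$ not prime, are combinations of few hyperplanes. They divide subspaces into thin and thick ones (terms that we borrow), understand the restrictions of a codeword by induction on the dimension, and subtract generators lying on thick subspaces. In a grid, the corresponding dichotomy is provided by the closed sets of \cite{KP}. The new step is Proposition \ref{Prop_Key}, a dimension count that takes the place of the point counts in \cite{BD}. As in \cite{PS}, it rests on multiplying the codeword by functions of low degree.

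\section{Small weight codewords of $\boldsymbol{C_1\boxplus\dots\boxplus C_t}$}\label{Sect_Main}

We prove Theorem \ref{Thm_Main} by induction on $t$, so we allow $t=1$ here. Fix the curves $X_i$ and the sets $A_i$. The letter $G$ always denotes a tuple $(G_1,\dots,G_t)$ of divisors such that the support of $G_i$ avoids $A_i$, $\ml(G_i)\neq0$ and $\deg G_i<n_i$. A function of $\ml(G_i)$ is then determined by its values on $A_i$. Put $\mc(G):=C(A_1,G_1)\boxplus\dots\boxplus C(A_t,G_t)$.

\begin{df}
    Let $M\subseteq\Omega$ and $0<\delta<1$.
    \begin{itemize}
        \item A line $\ell$ is \emph{thin} if $|\ell\cap M|<\delta|\ell|$, and \emph{thick} if $\ell\subseteq M$.
        \item $M$ is \emph{$\delta$-closed} if every line is thin or thick.
        \item $\mb_M(G)$ is the span of the line words on thick lines.
        \item $M$ is \emph{$G$-inner} if every $c\in\mc(G)$ with $\supp(c)\subseteq M$ belongs to $\mb_M(G)$.
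    \end{itemize}
\end{df}

Closed and inner sets, as well as the next lemma, are due to Kalachev and Panteleev \cite{KP}. We include a proof, because our lengths may differ.

\begin{lm}\label{Lm_Closure}
    If every $\delta$-closed set is $G$-inner, then the codes $C(A_i,G_i)$ are $\rho$-product-expanding for $\rho=t^{-1}(1+2^t/\delta)^{-t}$.
\end{lm}
\begin{proof}
    Let $c\in\mc(G)$. For $J\subseteq\{1,\dots,t\}$, a \emph{$J$-flat} is obtained by fixing the coordinates outside $J$. Call it \emph{heavy} if $\supp(c)$ has density at least $(\delta/2^t)^{|J|}$ in it, and let $M$ be the union of all heavy flats. The points of $\supp(c)$ are heavy $\emptyset$-flats, so $\supp(c)\subseteq M$. As the $J$-flats partition $\Omega$,
    \[
        |M|\leq\sum_J(2^t/\delta)^{|J|}\,\wt(c)=(1+2^t/\delta)^t\,\wt(c).
    \]
    Suppose that an $i$-line $\ell$ is neither thin nor thick. Every point of $\ell\cap M$ lies in a heavy $J$-flat, and $i\notin J$ since $\ell\nsubseteq M$. One set $J$ serves for at least $\delta|\ell|/2^t$ of these points. The corresponding $J$-flats are disjoint and lie in the $(J\cup\{i\})$-flat through $\ell$, which is therefore heavy. This contradicts $\ell\nsubseteq M$.

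    Thus $M$ is $\delta$-closed, and $c$ is a sum of line words on thick lines. The total length of the thick lines is at most $t|M|$.
\end{proof}

Write $\Omega_i:=\prod_{j\neq i}A_j$. The \emph{$i$-slices} of a set or a word are its restrictions to the hyperplanes $x_i=a$, $a\in A_i$, each identified with $\Omega_i$. Slices of a $\delta$-closed set are $\delta$-closed, and a $\delta$-closed set is $\delta'$-closed for $\delta'\geq\delta$.

\begin{lm}\label{Lm_Small}
    If $M\neq\Omega$ is $\delta$-closed, then $|M|\leq t\delta N$.
\end{lm}
\begin{proof}
    We show that $|\Omega\setminus M|\geq(1-\delta)^tN$, which is clear for $t=1$. The $t$-line through a point outside $M$ is thin, so more than $(1-\delta)n_t$ of the $t$-slices of $M$ differ from $\Omega_t$. Apply induction to each of these.
\end{proof}

Being $G$-inner is an equality of two vector spaces, and both are compatible with extension of the field. So \textbf{from now on $\FF$ is algebraically closed}. Fix a point $P_i\in X_i\setminus A_i$ for each $i$. We use two standard facts \cite[Chapter 1]{Stichtenoth}: on a curve of genus $g$,
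\begin{equation}\label{Eq_RR}
    \dim\ml(D)\geq\deg D+1-g,\qquad \dim\ml(D+D')\leq\dim\ml(D)+\deg D'\quad\textnormal{if }\ml(D')\neq0.
\end{equation}

Let $t\geq2$ and $M\subseteq\Omega$. Denote by $G^{(i)}$ the tuple $G$ with $G_i$ left out, and say that $i$ is \emph{good} for $(M,G)$ if every $i$-slice of $M$ is $G^{(i)}$-inner. Let $T_i\subseteq\Omega_i$ be the set that indexes the thick $i$-lines, let $\FF^{T_i}$ be the space of functions on $\Omega_i$ with support in $T_i$, and put
\[
    U_i(G):=\FF^{\Omega_i}\big/\big(\mc(G^{(i)})+\FF^{T_i}\big).
\]
Neither $U_i(G)$ nor the goodness of $i$ depends on $G_i$.

\begin{lm}\label{Lm_Slice}
    For every $c\in\mc(G)$ there is a unique $\sigma_i(c)\in\ml(G_i)\otimes U_i(G)$ whose value at each $a\in A_i$ is the class of the $i$-slice of $c$ at $a$. Furthermore:
    \begin{enumerate}
        \item if $c\in\mb_M(G)$, then $\sigma_i(c)=0$;
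        \item if $i$ is good for $(M,G)$, $\supp(c)\subseteq M$ and $\sigma_i(c)=0$, then $c\in\mb_M(G)$.
    \end{enumerate}
\end{lm}
\begin{proof}
    Let $f_1,\dots,f_k$ be a basis of $\ml(G_i)$. Collecting the line words in direction $i$, we can write $c=\sum_mf_m\otimes y_m+c'$, where $y_m\in\FF^{\Omega_i}$ and all $i$-slices of $c'$ lie in $\mc(G^{(i)})$. Then $\sigma_i(c):=\sum_mf_m\otimes\overline{y}_m$ has the required values, and these determine it.

    The $i$-slices of a line word on a thick $i$-line lie in $\FF^{T_i}$, and those of a line word in another direction lie in $\mc(G^{(i)})$. This proves 1.

    If $\sigma_i(c)=0$, then each $y_m$ is congruent modulo $\mc(G^{(i)})$ to some $y'_m\in\FF^{T_i}$. Subtract from $c$ the word $\sum_mf_m\otimes y'_m\in\mb_M(G)$. The difference has its support in $M$ and its $i$-slices in $\mc(G^{(i)})$. As $i$ is good, each of these slices is a sum of line words on thick lines. This proves 2.
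\end{proof}

The next result is the heart of the paper. It says that a codeword outside $\mb_M$ remains outside after multiplication by a large space of functions.

\begin{prop}\label{Prop_Key}
    Let $J\subseteq\{1,\dots,t\}$ and $G'_i:=G_i+e_iP_i$, where $e_i\geq0$, $e_i=0$ for $i\notin J$, and $\deg G'_i<n_i$. Suppose that every $i\in J$ is good for $(M,G'')$ whenever $G''_j\in\{G_j,G'_j\}$ for all $j$. Let $c\in\mc(G)\setminus\mb_M(G)$ with $\supp(c)\subseteq M$, and put
    \[
        V:=\ml(e_1P_1)\otimes\dots\otimes\ml(e_tP_t),\qquad I:=\{f\in V:fc\in\mb_M(G')\},
    \]
    where $fc$ is the pointwise product on $\Omega$. Then
    \[
        1-\frac{|M|}{\dim V}\leq\frac{\dim I}{\dim V}\leq\sum_{i\in J}\frac{\deg G_i}{\dim\ml(G'_i)}.
    \]
\end{prop}
\begin{proof}
    The first inequality holds since $I$ contains every $f\in V$ that vanishes on $M$. For the second, put
    \[
        v_i:=\dim\ml(e_iP_i),\qquad w_i:=\dim\ml(G'_i),\qquad h:=\dim V-\dim I.
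    \]
    Multiplication by $f\in V$ turns line words for $G$ into line words for $G'$, so $fc\in\mc(G')$.

    \claim{1}{$h\geq1$.}

    Pass from $G$ to $G'$ by changing one entry $i\in J$ at a time. By Lemma \ref{Lm_Slice}, both before and after such a change, $c$ lies in $\mb_M$ if and only if all its $i$-slices vanish in $U_i$. The change does not affect $U_i$. Hence $c\notin\mb_M(G')$, that is, $1\notin I$.

    \medskip
    We now use leading exponents, as in Macaulay's classical treatment of Hilbert functions. Choose a basis of each $\ml(e_jP_j)$ with distinct pole orders at $P_j$, and let $\Sigma_j$ be the set of these $v_j$ orders. The product basis of $V$ is indexed by the grid $\Pi:=\Sigma_1\times\dots\times\Sigma_t$. Order $\mathbb{Z}^t$ lexicographically and, for $0\neq f\in V$, let $\lead(f)\in\Pi$ be the largest index with a non-zero coefficient. Put
    \[
        \Lambda:=\{\lead(f):0\neq f\in I\},\qquad\Delta:=\Pi\setminus\Lambda.
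    \]
    By Gaussian elimination, $|\Lambda|=\dim I$ and $|\Delta|=h$. Let $s_i$ be the number of $i$-lines of $\Pi$ that are contained in $\Delta$.

    \claim{2}{$h\leq s_iw_i$ for every $i\in J$.}

    Let $K$ be the function field of $X_i$, $V':=\bigotimes_{j\neq i}\ml(e_jP_j)$ and $U:=U_i(G')$. For $y\in V'$, the word $yc$ lies in the code defined by $G_i$ and the $G'_j$, $j\neq i$, so $\sigma_i(yc)\in\ml(G_i)\otimes U$. Define a $K$-linear map
    \[
        \Phi:K\otimes V'\to K\otimes U,\qquad1\otimes y\mapsto\sigma_i(yc),
    \]
    and let $r$ be its rank over $K$. For $f\in V\subseteq K\otimes V'$, both $\Phi(f)$ and $\sigma_i(fc)$ lie in $\ml(G'_i)\otimes U$ and they agree on $A_i$, so they are equal. Lemma \ref{Lm_Slice} gives $I=V\cap\ker\Phi$.

    Fix an $\FF$-basis of $U$. The image of $\Phi$ projects injectively onto some $r$ of the coordinates. This embeds $\Phi(V)\cong V/I$ in $\ml(G'_i)^r$, so $h\leq rw_i$.

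    It remains to prove that $r\leq s_i$. Write a non-zero $f\in K\otimes V'$ as $\sum_\beta\varphi_\beta\otimes y_\beta$, where $(y_\beta)$ is the product basis of $V'$. For each $\beta$ with $\varphi_\beta\neq0$, insert $-\textnormal{ord}_{P_i}(\varphi_\beta)$ in $\beta$ as the $i$th entry, and let $\lead(f)$ be the largest vector so obtained. This extends the definition on $V$. Multiplication by an element of $K^*$ changes only the $i$th entry of $\lead(f)$, because the order is invariant under translation. Moreover, a sum of elements with distinct leads is non-zero. Hence elements of $I$ whose leads lie on distinct $i$-lines of $\Pi$ are linearly independent over $K$. Exactly $\dim V'-s_i$ of the $i$-lines meet $\Lambda$. Therefore $\dim_K\ker\Phi\geq\dim V'-s_i$, and $r\leq s_i$.

    \claim{3}{$\dim I/\dim V\leq\sum_{i\in J}(1-v_i/w_i)$.}

    This is the standard hybrid argument. Choose $\alpha,\beta\in\Pi$ independently and uniformly, and change $\alpha$ into $\beta$ one coordinate at a time. Every intermediate point is uniformly distributed. If $\alpha\in\Delta$ and $\beta\in\Lambda$, then the step in some direction $i$ leads from $\Delta$ to $\Lambda$. Here $i\in J$, since otherwise $|\Sigma_i|=1$. That step starts at one of the $h-s_iv_i$ points of $\Delta$ whose $i$-line meets $\Lambda$. By Claim 2,
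    \[
        \frac{h}{|\Pi|}\cdot\frac{|\Lambda|}{|\Pi|}\leq\sum_{i\in J}\frac{h-s_iv_i}{|\Pi|}\leq\frac{h}{|\Pi|}\sum_{i\in J}\left(1-\frac{v_i}{w_i}\right),
    \]
    and Claim 1 allows us to divide by $h/|\Pi|$.

    \medskip
    Finally, $w_i-v_i\leq\deg G_i$ by \eqref{Eq_RR}, so Claim 3 gives the second inequality.
\end{proof}

By Lemma \ref{Lm_Closure}, Theorem \ref{Thm_Main} is a consequence of the following statement.

\begin{thm*}
    Let $t\geq1$. If $G$ satisfies \eqref{Eq_Rate}, then every $\delta(t,\eta)$-closed set $M$ is $G$-inner.
\end{thm*}
\begin{proof}
    Put $\delta:=\delta(t,\eta)$. The set $\Omega$ is $G$-inner, so let $M\neq\Omega$. If $t=1$, then $|M|<\delta n_1$, whereas a non-zero codeword has weight at least $n_1-\deg G_1\geq\eta n_1$.

    Let $t\geq2$, and suppose that $c\in\mc(G)\setminus\mb_M(G)$ has its support in $M$. Put $m_i:=(1-\frac\eta2)n_i/(t-1)!$. As $1-\eta\leq(1-\frac\eta2)^2$, we have
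    \begin{equation}\label{Eq_m}
        t(\deg G_i+g_i)\leq\left(1-\tfrac\eta2\right)m_i.
    \end{equation}
    Choose $e_i\geq0$ such that $G'_i=G_i+e_iP_i$ satisfies $\deg G'_i+g_i=\lfloor m_i\rfloor$. Since $\delta\leq\delta(t-1,\eta/2)$, the induction hypothesis applies to the slices of $M$ for all choices of $G''_j\in\{G_j,G'_j\}$. Hence we may use Proposition \ref{Prop_Key} with $J=\{1,\dots,t\}$.

    By \eqref{Eq_RR}, $\dim\ml(G'_i)>m_i-2g_i$. Together with \eqref{Eq_m} and $t\geq2$, this yields
    \begin{align*}
        t\deg G_i&\leq\left(1-\tfrac\eta2\right)(m_i-2g_i)\leq\left(1-\tfrac\eta2\right)\dim\ml(G'_i),\\
        \dim\ml(e_iP_i)&\geq m_i-2g_i-\deg G_i\geq\frac\eta2m_i\geq\frac{\eta n_i}{4(t-1)!}.
    \end{align*}
    By the first line, the sum in Proposition \ref{Prop_Key} is at most $1-\frac\eta2$. With the second line we obtain
    \[
        |M|\geq\frac\eta2\dim V\geq\frac\eta2\left(\frac{\eta}{4(t-1)!}\right)^tN>t\delta N,
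    \]
    in contradiction with Lemma \ref{Lm_Small}.
\end{proof}

\section{The threshold for three Reed--Solomon codes}\label{Sect_Three}

All codes in this section are Reed--Solomon codes. Thus $A_i\subseteq\FF$, $P_i=\infty$ and $G_i=d_i\infty$, and the rates are $R_i=(d_i+1)/n_i$. We write $d=(d_1,\dots,d_t)$ instead of $G$. The words of $\mc(d)$ are the evaluations of the polynomials $c_1+\dots+c_t$ with $\deg_{x_i}c_i\leq d_i$. Recall that, for a prime $p$, the multinomial coefficient of $b_1,\dots,b_t$ is non-zero modulo $p$ if and only if the $b_i$ add without carries in base $p$.

For a prime $p$, define $t_1:=t$ and, for $j\geq1$,
\[
    \nu_j:=\left\lfloor\frac{p-1}{t_j}\right\rfloor,\qquad t_{j+1}:=t_j-(p-1-t_j\nu_j),\qquad\tau(t,p):=\sum_{j\geq1}\nu_jp^{-j}.
\]
Then $1\leq t_{j+1}\leq t_j$, and the digits $\nu_j$ are non-decreasing and eventually positive. Put $\tau(t,0):=1/t$. Direct computation shows that $\tau(t,2)=2^{1-t}$, and that $\tau(3,p)$ is the value displayed in Theorem \ref{Thm_Three}.

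We begin with the upper bound. The multiplicative example below is of the type used in \cite{Kalachev}; for an additive example with $t=3$, compare \cite[Section 4.6]{DH}.

\begin{prop}\label{Prop_Upper}
    $R^*(t,p)\leq\tau(t,p)$.
\end{prop}
\begin{proof}
    For arbitrarily large $n$, we give codes of length $n$ and dimension $k=\lceil\tau(t,p)n\rceil$, and a codeword whose support meets every line exactly once. Such a word needs at least $\wt(c)$ lines, which forces $\rho\leq1/n$.

    If $p=0$, let $n=tk$, let every $A_i$ be the group of $n$th roots of unity, and take
    \[
        c:=\prod_{i=1}^tx_i^{(i-1)k}\cdot\sum_{m=0}^{n-1}(x_1\cdots x_t)^m.
    \]
    Its support is given by $x_1\cdots x_t=1$. In each monomial, one exponent is smaller than $k$ after reduction modulo $n$, so $c$ is a codeword.

    If $p>0$, let $n=p^e$, $A_i=\FF_n$ and $c:=1-(x_1+\dots+x_t)^{n-1}$. Its support is given by $x_1+\dots+x_t=0$. Suppose that a monomial $x_1^{b_1}\cdots x_t^{b_t}$ occurs in $c$ with $b_i/n\geq\tau(t,p)$ for all $i$. In each of the $e$ positions, the base $p$ digits of the numbers $b_i/n$ add up to $p-1$. If $t_j$ of these numbers start with the digits $\nu_1,\dots,\nu_{j-1}$, then their next digits are at least $\nu_j$, and at most $p-1-t_j\nu_j$ of them are larger. So $t_{j+1}$ of them start with $\nu_1,\dots,\nu_j$. By induction, some $b_i/n$ equals $\sum_{j\leq e}\nu_jp^{-j}<\tau(t,p)$, a contradiction. Hence $c$ is a codeword.
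\end{proof}

\begin{df}
    Let $p$ be prime. A tuple $(\alpha_1,\dots,\alpha_t)$ of positive reals is \emph{$p$-admissible} if, for all powers $q_1,\dots,q_t\geq1$ of $p$, there are a power $Q$ of $p$ and positive integers $b_1,\dots,b_t$ that add without carries in base $p$, such that
    \[
        \alpha_iQ\leq q_ib_i<Q\qquad\textnormal{for all }i.
    \]
    The tuple is \emph{$0$-admissible} if $\sum_i\alpha_i<1$.
\end{df}

Admissibility is preserved when entries are decreased. The absence of carries gives $\sum_ib_i<Q$. Taking all $q_i=1$, we see that an admissible tuple always has $\sum_i\alpha_i<1$.

\begin{lm}\label{Lm_Admissible}
    Let $p$ be prime. If $\sum_i\lceil p\alpha_i\rceil\leq p-1$, or if $\alpha_i<\tau(t,p)$ for all $i$, then $(\alpha_1,\dots,\alpha_t)$ is $p$-admissible.
\end{lm}
\begin{proof}
    In the first case, take $Q$ large and $b_i:=\lceil p\alpha_i\rceil Q/(pq_i)$.

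    In the second case, let $q_i=p^{r_i}$. We assign digits $\beta_i(s)$ for $s=1,2,\dots$ in turn. Initially, all indices $i$ are \emph{unfinished}. An unfinished index is \emph{active} at position $s$ if its \emph{age} $s-r_i$ is positive. At position $s$, an active index of age $j$ receives $\nu_j$ and all other indices receive $0$. Next, as many active indices as the condition $\sum_i\beta_i(s)\leq p-1$ allows have their digit raised by one, and become finished.

    We claim that if the oldest active index has age $j$, then at most $t_j$ indices are unfinished. The digits before raising then add up to at most $t_j\nu_j\leq p-1$, so the procedure is well defined. The claim is trivial for $j=1$. If $j>1$, the oldest active index at the previous position had some age $j'\geq j-1$, and not all active indices were finished there. So at least $p-1-t_{j'}\nu_{j'}$ were finished. By induction on $s$, at most $t_{j'+1}\leq t_j$ remain.

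    Each sequence $\beta_i(r_i+1),\beta_i(r_i+2),\dots$ equals $\nu_1,\nu_2,\dots$ or exceeds it lexicographically. Hence $\sum_j\beta_i(r_i+j)p^{-j}\geq\tau(t,p)>\alpha_i$. Take $Q:=p^e$ and $b_i:=\sum_{s\leq e}\beta_i(s)p^{e-s}$, with $e$ large.
\end{proof}

Call a set $S\subseteq\Omega$ \emph{$\delta$-thin} if $|\ell\cap S|<\delta|\ell|$ for every line $\ell$. We now show, for every $t$, that codewords with thin support do not exist below the rate of Proposition \ref{Prop_Upper}. Separating points by powers of Frobenius is an idea from algebraic geometry \cite{MS}, where addition without carries also governs diagonal hypersurfaces \cite{Hernandez}. The count in Claim 1 is in the spirit of \cite{NW}.

\begin{prop}\label{Prop_Thin}
    For all $t\geq2$ and $\varepsilon>0$ there is a $\delta_0=\delta_0(t,\varepsilon)>0$, independent of $\FF$, with the following property. If $(R_1+\varepsilon,\dots,R_t+\varepsilon)$ is $p$-admissible, then no non-zero word of $\mc(d)$ has $\delta_0$-thin support.
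\end{prop}
\begin{proof}
    Choose an integer $L\geq2$ with $(t^2\log_2L+1)/L\leq\varepsilon$, and put $\delta_0:=1/(2L^t)$ and $\alpha_i:=R_i+\varepsilon$. Suppose that $c=c_1+\dots+c_t$ is a counterexample.

    If $p=0$, consider the ring generated by the sets $A_i$, the coefficients of the $c_i$, and the inverses of all non-zero values of $c$, of all non-zero differences within each $A_i$, and of $m!$. It is a finitely generated ring, so its quotient by a maximal ideal is a finite field, of characteristic $p'>m$. For large $m$, the tuple $(\alpha_i)$ is $p'$-admissible by Lemma \ref{Lm_Admissible}, and we obtain a counterexample in characteristic $p'$. So we may assume that $p>0$ and that $\FF$ is algebraically closed.

    Let $\mathcal{P}$ be the space of polynomials with $\deg_{x_i}<\lceil n_i/L\rceil$ for all $i$. It is closed under the Hasse derivatives $D_i^{(m)}$ with respect to $x_i$. For a non-empty $\delta_0$-thin set $S$, let $\mathcal{P}_S$ consist of the $f\in\mathcal{P}$ that vanish on $S$. Let $q_i(S)$ be the least $m\geq1$ with $D_i^{(m)}\mathcal{P}_S\nsubseteq\mathcal{P}_S$.

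    \claim{1}{$q_i(S)$ exists, is at most $L^{t-1}$, and is a power of $p$.}

    Put $m:=L^{t-1}+1$, and consider the algebra
    \[
        \mathcal{J}:=\prod_{w\in S}\FF[x_1,\dots,x_t]\big/\big((x_i-w_i)^m,\ x_j-w_j\ (j\neq i)\big)
    \]
    of dimension $m|S|$. The polynomials with $\deg_{x_i}<\lceil n_i/L\rceil$ and $\deg_{x_j}<n_j$ for $j\neq i$ map onto $\mathcal{J}$. Indeed, Lagrange interpolation isolates each $i$-line, and Hermite interpolation works on that line because $m\delta_0n_i\leq n_i/L$. These polynomials lie in a sum of $L^{t-1}$ monomial multiples of $\mathcal{P}$. So the image of $\mathcal{P}$ in $\mathcal{J}$ has dimension at least $m|S|/L^{t-1}>|S|$. As $\mathcal{P}_S$ has codimension at most $|S|$ in $\mathcal{P}$, its image is non-zero. This means that $q_i(S)<m$.

    If $q:=q_i(S)$ were not a power of $p$, there would be a $0<j<q$ with $\binom qj\neq0$ in $\FF$. Then $\binom qjD_i^{(q)}=D_i^{(j)}D_i^{(q-j)}$ would preserve $\mathcal{P}_S$, contrary to the definition of $q$.

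    \claim{2}{there are degrees $d'_i\leq\alpha_in_i-n_i/L-1$, a non-zero word $c'\in\mc(d')$ with $\delta_0$-thin support $S$, a point $z\in S$ and an $E\in\mathcal{P}_S$, such that $D_i^{(q_i(S))}E(z)\neq0$ for all $i$.}

    Start from $c$, and let $S$ denote the support of the current word. To \emph{treat} direction $i$, set $m_i:=q_i(S)$, choose $f_i\in\mathcal{P}_S$ with $D_i^{(m_i)}f_i\notin\mathcal{P}_S$, and multiply the word by $D_i^{(m_i)}f_i$. The word remains non-zero. On its support and on all later supports $S$, the polynomial $f_i$ vanishes and $D_i^{(m_i)}f_i$ has no zeros, so $q_i(S)\leq m_i$.

    Treat every direction once. Then keep treating a direction with $q_i(S)<m_i$ for as long as there is one. By Claim 1, each repetition at least halves $m_i$, so there are at most $t(1+\log_2L^{t-1})\leq t^2\log_2L$ multiplications. Each adds at most $n_i/L$ to $d_i$, and the bound on $d'_i$ follows from the choice of $L$. At the end, $q_i(S)=m_i$ for all $i$. For any $z\in S$, the $t$ linear forms $f\mapsto D_i^{(m_i)}f(z)$ on $\mathcal{P}_S$ are non-zero. As $\FF$ is infinite, some $E$ avoids all their kernels.

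    \medskip
    Take $Q$ and $b_1,\dots,b_t$ as in the definition of admissibility, for $q_i:=q_i(S)$. Put $a_i:=q_ib_i$ and $b:=\sum_ib_i<Q$. For $w\in\Omega$, write $u_i:=x_i-w_i$, and let $\mathfrak{a}_w$ be the ideal $(u_1^{a_1+1},\dots,u_t^{a_t+1})$. We regard $c'$ as a polynomial $c'_1+\dots+c'_t$ with $\deg_{x_i}c'_i\leq d'_i$.

    \claim{3}{for each $w\in\Omega$ there is a $\kappa_w\in\FF$ with $(c')^QE^b\equiv\kappa_w\,u_1^{a_1}\cdots u_t^{a_t}\pmod{\mathfrak{a}_w}$, and $\kappa_z\neq0$.}

    Since $Q$ is a power of $p$ and $a_i<Q$, we have $(c')^Q\equiv c'(w)^Q\pmod{\mathfrak{a}_w}$. So $\kappa_w=0$ will do if $w\notin S$.

    Let $w\in S$. The operators $D_1^{(j_1)}\cdots D_t^{(j_t)}$ with all $j_i<q_i$ preserve $\mathcal{P}_S$. Hence every monomial in the expansion of $E$ at $w$ is divisible by some $u_i^{q_i}$. Giving $u_i$ the degree $1/q_i$, we get
    \[
        E=\sum_i\lambda_i(w)u_i^{q_i}+(\textnormal{terms of degree}>1),\qquad\lambda_i:=D_i^{(q_i)}E.
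    \]
    All terms of $E^b$ thus have degree at least $b$. The only monomial outside $\mathfrak{a}_w$ with such a degree is $u_1^{a_1}\cdots u_t^{a_t}$. The congruence therefore holds with
    \[
        \kappa_w=c'(w)^Q\binom{b}{b_1,\dots,b_t}\prod_i\lambda_i(w)^{b_i}.
    \]
    This is non-zero for $w=z$, by Claim 2 and the absence of carries.

    \medskip
    To finish, put
    \[
        F_i:=\prod_{y\in A_i}(x_i-y),\qquad H:=\prod_i\frac{F_i}{x_i-z_i},\qquad\omega:=\frac{(c')^QE^bH}{F_1^{a_1+1}\cdots F_t^{a_t+1}}.
    \]
    The \emph{residue} of $\omega$ at $w\in\Omega$ is the coefficient of $(u_1\cdots u_t)^{-1}$ in its Laurent expansion. By Claim 3, it equals $\kappa_wH(w)/\prod_iF'_i(w_i)^{a_i+1}$. As $H$ vanishes on $\Omega$ except at $z$, the sum of the residues is non-zero.

    On the other hand, $(c')^Q=\sum_i(c'_i)^Q$, and
    \[
        \deg_{x_i}\big((c'_i)^QE^bH\big)\leq Q\left(d'_i+\frac{n_i}L\right)+n_i-1\leq Q(\alpha_in_i-1)+n_i-1\leq(a_i+1)n_i-2.
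    \]
    For a monomial numerator, the sum of the residues over $\Omega$ is a product of $t$ sums of residues in one variable. The $i$th factor vanishes if the exponent of $x_i$ is at most $\deg F_i^{a_i+1}-2$. So the residues of $\omega$ add up to zero, a contradiction.
\end{proof}

To deal with thick lines, we need Theorem \ref{Thm_PS} in terms of closed sets.

\begin{lm}\label{Lm_Plane}
    Let $t=2$ and $d_1/n_1+d_2/n_2\leq1-\varepsilon$, where $\varepsilon>0$. Then every $(\varepsilon^3/32)$-closed set $M$ is $d$-inner.
\end{lm}
\begin{proof}
    Put $d'_i:=\lfloor(1-\frac\varepsilon2)n_i\rfloor$. A non-zero polynomial of degree at most $d'_i$ has weight at least $\varepsilon n_i/2$ on $A_i$, so both directions are good. We have $d'_i-d_i+1>\varepsilon n_i/2$ and
    \[
        \frac{d_1}{d'_1+1}+\frac{d_2}{d'_2+1}\leq\frac{1-\varepsilon}{1-\varepsilon/2}\leq1-\frac\varepsilon2.
    \]
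    If $M$ is not $d$-inner, then $M\neq\Omega$, and Proposition \ref{Prop_Key} gives $|M|\geq(\varepsilon/2)^3N$. This contradicts Lemma \ref{Lm_Small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Three}]
    By Proposition \ref{Prop_Upper}, it suffices to prove the second statement with $\tau(3,p)$ in the place of $R^*(3,p)$. Put $\varepsilon:=\eta/6$. In both cases $(R_1+\varepsilon,R_2+\varepsilon,R_3+\varepsilon)$ is $p$-admissible. This is clear for $p=0$, and follows from Lemma \ref{Lm_Admissible} for $p>0$; in the second case we use that $\sum_i\lceil p(R_i+\varepsilon)\rceil<p(1-\frac\eta2)+3\leq p$. In particular, $\sum_iR_i<1-3\varepsilon$. Let
    \[
        \gamma:=\frac{\varepsilon^2}{10},\qquad\delta:=\min\left\{\frac{\gamma^2}3,\ \frac{\varepsilon^3}{256},\ \delta_0\left(3,\frac\varepsilon2\right)\right\}.
    \]
    By Lemma \ref{Lm_Closure}, we only have to show that a $\delta$-closed set $M\neq\Omega$ is inner. In the following claim, $d$ denotes any triple with $\sum_id_i/n_i\leq1-\varepsilon$.

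    \medskip\noindent
    \underline{Claim}: let $c\in\mc(d)\setminus\mb_M(d)$ with $\supp(c)\subseteq M$. Then there is a polynomial $f$ that vanishes on all thick $1$-lines, such that $fc\in\mc(d^+)\setminus\mb_M(d^+)$, where $d^+:=(d_1,d_2+\lfloor\gamma n_2\rfloor,d_3+\lfloor\gamma n_3\rfloor)$.

    \medskip
    By Lemma \ref{Lm_Small}, $|T_1|\leq|M|/n_1\leq\gamma^2n_2n_3$. So a non-zero $f\in\FF[x_2,x_3]$ with $\deg_{x_j}f\leq\lfloor\gamma n_j\rfloor$ vanishes on $T_1$. Suppose that $fc\in\mb_M(d^+)$.

    We apply Proposition \ref{Prop_Key} with $J=\{2,3\}$. Put $r:=d_1/n_1$, $d'_1:=d_1$ and $d'_j:=\lfloor(1-r-\frac\varepsilon2)n_j\rfloor$ for $j\in J$. Directions $2$ and $3$ are good by Lemma \ref{Lm_Plane}, used with $\varepsilon/2$. Hence
    \[
        \frac{\dim I}{\dim V}\leq\frac{d_2}{d'_2+1}+\frac{d_3}{d'_3+1}\leq\frac{1-r-\varepsilon}{1-r-\varepsilon/2}\leq1-\frac\varepsilon2.
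    \]
    Here $\dim V=v_2v_3$ with $v_j:=d'_j-d_j+1>\varepsilon n_j/2$, so that $\gamma n_j<\varepsilon v_j/5$. But $I$ contains $gf$ for every $g\in\FF[x_2,x_3]$ with $\deg_{x_j}g\leq d'_j-d^+_j$. Thus
    \[
        \frac{\dim I}{\dim V}\geq\prod_{j\in J}\frac{v_j-\lfloor\gamma n_j\rfloor}{v_j}>\left(1-\frac\varepsilon5\right)^2>1-\frac\varepsilon2.
    \]
    This contradiction proves the claim.

    \medskip
    Suppose that $M$ is not inner for the given codes. By symmetry, we can apply the claim in the directions $1$, $2$ and $3$ in succession. Altogether each rate grows by at most $2\gamma\leq\varepsilon/2$, so the condition on $d$ holds throughout. We end with a non-zero codeword that has its support in $M$ and vanishes on every thick line. This support is $\delta$-thin, and the rates are at most $R_i+\varepsilon/2$. That contradicts Proposition \ref{Prop_Thin}.
\end{proof}

\section{Open Problems}\label{Sect_Open}

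We have shown that $1/t!\leq R^*(t,p)\leq\tau(t,p)$, with equality on the right for $t\leq3$. Two questions remain.

\begin{open}
    Is $R^*(t,p)=\tau(t,p)$ for $t\geq4$? By Proposition \ref{Prop_Thin}, no codeword with thin support can give a smaller threshold. What is missing is a way to remove the thick lines at no essential cost in rate, as we did for $t=3$.
\end{open}

\begin{open}
    The constant $\rho$ in Theorem \ref{Thm_Main} is polynomial in $\eta$, but for fixed $\eta$ it is only $\exp(-O(t^3\log t))$. What is its true order of magnitude?
\end{open}

\end{document}
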